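\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\rd{{\rm d}}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\coker}{coker}

\title{A note on infinitely many Weinstein fillings by regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhou's theorem that in every odd dimension $>1$ some contact manifold has infinitely many Weinstein fillings. We cut a product along a contact hypersurface and glue it back by a compactly supported contactomorphism, so the boundary is never touched. No open books are needed, and one argument covers all dimensions.
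\end{abstract}

\section{Introduction}
A contact manifold may determine its Weinstein filling, as the standard $3$-sphere does \cite{Eli,Gro}, or it may be very far from doing so. Ozbagci and Stipsicz \cite{OS} found contact $3$-manifolds with infinitely many Stein fillings, and Oba \cite{Oba} found examples in all dimensions $4k-1$. In both works the fillings come from positive factorizations of the monodromy of an open book, and this is also the source of Baykur's recent planar examples \cite{Bay}. In dimensions at least $5$, Lazarev \cite{Laz} used surgery to obtain arbitrarily large finite numbers of fillings. Infinite families in dimensions $4k+1$ were first constructed by Zhou \cite{Zho}, by means of the spinal open books of Lisi, Van Horn-Morris and Wendl \cite{LVW}.

The purpose of this note is to give an elementary proof of Zhou's result.

\begin{theorem}[{\cite[Theorem 1.1]{Zho}}]\label{thm:main}
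Let $n\ge1$, let $\Sigma$ be the torus with an open disk removed, and let $V$ be two copies of $T^*S^n$ plumbed at three points. Then the contact manifold $\partial(\Sigma\times V)$ has infinitely many pairwise non-homotopy-equivalent Weinstein fillings.
\end{theorem}

As in \cite{Zho}, the three plumbing points have the same sign; the other choice of signs is treated at the end of the note. We show that every finite cyclic group is a subgroup of $H_n(W;\Z)$ for some filling $W$. All that matters about $V$ is that it is a Weinstein domain of dimension $2n$ with a compactly supported exact symplectomorphism $\phi$ of infinite order on $H_n(V;\Z)$.

The proof in \cite{Zho} views $\partial(\Sigma\times V)$ as a spinal open book and quotes from \cite{BV,LVW} that certain $V$-bundles over $\Sigma$ are Weinstein fillings of it. It then computes their torsion separately for $n=1$, for odd $n>1$, and for even $n$. Our strategy is to work inside the product. A non-separating circle $\Gamma\subset\Sigma$ gives a contact hypersurface $\Gamma\times V$, on which $\phi$ induces a map preserving the contact form. When we cut along the hypersurface and reglue by this map, the Liouville form and the Morse function descend as they are. There is no new Liouville form to construct and no new boundary to identify. Nor do we compute the torsion: it appears because some power of $\phi_*$ is the identity modulo any given integer. This removes the three cases, along with the need for the signs in the Picard--Lefschetz formula.

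Several ingredients are borrowed. Topologically our fillings are bundles of the kind used by Zhou, the idea of separating them by $\coker(\phi_*^k-\Id)$ is his, and our $\phi$ is the map he uses for even $n$. Weinstein structures on such bundles, with boundary independent of $\phi$, were constructed earlier by Kartal \cite[\S2]{Kar}, who interpolates the fiberwise structures across a handle. The regluing replaces that construction, though like Kartal we give the fiber a small weight in the Morse function. The lift of $\phi$ to a contactomorphism is standard, see e.g.\ \cite{LZ}. In dimension $3$, Ozbagci \cite{Ozb} has obtained infinitely many fillings by moving the attaching circle of a handle by the powers of a contactomorphism, which is close in spirit to what we do.

\section{Proof}
Homology has integer coefficients. We use the basic notions of \cite[Chapter 11]{CE} and work with completions. Thus a Weinstein manifold carries a Liouville form and an exhausting Morse function $F$, with finitely many critical points, for which the Liouville field is gradient-like. For large $c$, the set $\{F\le c\}$ is a Weinstein domain and a deformation retract. If $(\widehat\Sigma,\sigma,g)$ and $(\widehat V,\lambda,h)$ are the completions of $\Sigma$ and $V$, then for any $\epsilon>0$
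\[
(X,\Lambda,F_0)=(\widehat\Sigma\times\widehat V,\ \sigma+\lambda,\ g+\epsilon h)
\]
is a Weinstein manifold, and every high level set of $F_0$ is the contact manifold $\partial(\Sigma\times V)$. We write $Z$ for the Liouville field of $\Lambda$.

The Liouville forms on the oriented surface $\Sigma$ form a convex set, so by Gray stability we may use any model for it. Take the annulus $[-3,3]\times\R/\Z$ with $\sigma=r\,\rd\theta$ and $g=r^2$, both perturbed near $r=0$ to make $g$ Morse, and join its two boundary circles by a Weinstein $1$-handle. The circle $\Gamma=\{r=1\}$ does not separate $\Sigma$.

We call a compactly supported diffeomorphism $\phi$ of $\widehat V$ \emph{exact} if $\phi^*\lambda=\lambda+\rd f$ for a compactly supported function $f$. Compositions of exact maps are exact.

\begin{lemma}\label{lemma:reglue}
Let $V$ be any Weinstein domain and let $\phi$ be exact. Then $\partial(\Sigma\times V)$ has a Weinstein filling $W_\phi$ such that the cokernel of $\phi_*-\Id\colon H_n(V)\to H_n(V)$ embeds in $H_n(W_\phi)$.
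\end{lemma}

\begin{proof}
On the hypersurface $Y=\Gamma\times\widehat V\subset X$, the form $\Lambda$ restricts to $\alpha=\rd\theta+\lambda$. The diffeomorphism
\[
\Phi\colon Y\to Y,\qquad \Phi(\theta,x)=(\theta-f(x),\phi(x)),
\]
satisfies $\Phi^*\alpha=\alpha$ and is the identity outside a compact set $C\subset Y$. Since $Zr=r$ on $N=\{\frac12<r<2\}\times\widehat V$, the flow of $Z$ identifies $(N,\Lambda)$ with the collar $((\frac12,2)\times Y,\,r\alpha)$.

Choose $\chi\colon X\to[0,1]$ equal to $0$ near $C$ and to $1$ outside a compact set $K\subset N$, and put
\[
F=g+\epsilon\chi h .
\]
On $K$ we have $ZF=2r^2+\epsilon Z(\chi h)>0$ if $\epsilon$ is small, and outside $K$ we have $F=F_0$. So $(X,\Lambda,F)$ is a Weinstein manifold, and $F=r^2$ near $C$.

Now cut $X$ along $Y$ and glue the two halves of the collar back together by $\Phi$. Call the result $X_\phi$. The function $r$ and the form $r\alpha$ are smooth across the seam because $\Phi^*\alpha=\alpha$. Near $C$ we have $F=r^2$, and away from $C$ nothing has changed. Hence $\Lambda$ and $F$ descend to a Weinstein structure on $X_\phi$. For large $c$ the level set $\{F=c\}$ misses $K$, so $W_\phi=\{F\le c\}\subset X_\phi$ is a Weinstein filling of $\{F_0=c\}=\partial(\Sigma\times V)$.

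For the homology, let $S$ be the connected surface obtained by cutting $\widehat\Sigma$ along $\Gamma$, and let $j_\pm\colon Y\to S\times\widehat V$ be the two boundary inclusions. Then $X_\phi$ is $S\times\widehat V$ with $j_-(y)$ glued to $j_+(\Phi(y))$. The Mayer--Vietoris sequence of such a gluing \cite[Example 2.48]{Hat} contains
\[
H_n(Y)\xrightarrow{\ \delta\ }H_n(S\times\widehat V)\longrightarrow H_n(X_\phi),\qquad \delta=(j_+\Phi)_*-(j_-)_*,
\]
so $\coker\delta$ embeds in $H_n(X_\phi)=H_n(W_\phi)$. Write $\iota$ for the inclusion of a fiber $\widehat V$ in $Y$ or in $S\times\widehat V$, and $\pi$ for either projection to $\widehat V$. Since $\Phi$ is homotopic to $\Id\times\phi$ and $S$ is connected,
\[
\delta\,\iota_*=\iota_*(\phi_*-\Id),\qquad \pi_*\delta=(\phi_*-\Id)\pi_*,\qquad \pi_*\iota_*=\Id .
\]
Thus $\iota_*$ induces a map $\coker(\phi_*-\Id)\to\coker\delta$, and $\pi_*$ induces a left inverse to it.\footnote{The arXiv version of \cite{Zho} places this cokernel in degree $n+1$ rather than $n$. The shift does not affect the conclusion there.}
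\end{proof}

From now on $V$ is the plumbing in Theorem \ref{thm:main}. It deformation retracts onto the union of its two core spheres $L_1,L_2$, which is a finite $n$-dimensional complex. So $H_n(V)$ is free of finite rank and $[L_1],[L_2]$ are linearly independent. Each $L_i$ is an exact Lagrangian, with a neighborhood $U_i$ that is symplectically a disk cotangent bundle of $S^n$ and meets the other sphere in three fibers.

\begin{lemma}\label{lemma:twist}
There is an exact $\phi$ whose action on $H_n(V)$ has infinite order.
\end{lemma}

\begin{proof}
We use Dehn--Seidel twists \cite{Sei}, and verify the two standard facts about them that we need. Write $T^*S^n=\{(q,p)\in\R^{n+1}\times\R^{n+1}:|q|=1,\ q\cdot p=0\}$. Let $a=a(|p|)$ decrease smoothly from $\pi$ near $p=0$ to $0$ for $|p|$ beyond a small radius. The twist is
\[
\tau(q,p)=\Big(q\cos a+\frac{p}{|p|}\sin a,\ \ p\cos a-|p|\,q\sin a\Big),
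\]
which equals $(-q,-p)$ near the zero section. Let $\tau_i$ be this map on $U_i$, extended by the identity, and set $\phi=\tau_1\tau_2$.

First, $\tau_i$ is exact. Differentiating gives $\tau^*(p\,\rd q)-p\,\rd q=|p|\,\rd a=\rd f_0$, where $f_0=-\int_{|p|}^\infty s\,a'(s)\,\rd s$. Since $L_i$ is exact, $\lambda=p\,\rd q+\rd u$ on $U_i$ for some function $u$. Hence $\tau_i^*\lambda-\lambda=\rd(f_0+u\circ\tau_i-u)$, and this primitive has compact support in $U_i$.

Second, $\tau_i$ is the antipodal map on $L_i$, so it multiplies $[L_i]$ by $e=(-1)^{n+1}$. If $D$ is a fiber of $U_i$, the projection of $\tau_i(D)$ to $L_i$ covers almost every point exactly once, so the cycle $\tau_i(D)-D$ represents $\pm[L_i]$. As $\tau$ commutes with rotations, the sign depends only on the sign of the intersection of $D$ with $L_i$. Therefore $\tau_i$ adds $\pm3[L_i]$ to the class of the other sphere. On the span of $[L_1],[L_2]$ we get
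\begin{equation}\label{eq:matrix}
\phi_*=\begin{bmatrix} e&\pm3\\0&1\end{bmatrix}\begin{bmatrix}1&0\\ \pm3&e\end{bmatrix}.
\end{equation}
Whatever the signs, the trace $2e\pm9$ has absolute value greater than $2$, so $\phi_*$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\phi$ from Lemma \ref{lemma:twist} and let $m\ge2$. Since $H_n(V)\otimes\Z/m$ is finite, $\phi_*^k\equiv\Id \pmod m$ for some $k\ge1$. The integer matrix $\phi_*^k-\Id$ is nonzero and divisible by $m$, so its Smith normal form has a nonzero entry divisible by $m$, and its cokernel contains $\Z/m$. By Lemma \ref{lemma:reglue}, so does $H_n(W_{\phi^k})$. The torsion subgroups of the groups $H_n(W_{\phi^k})$, $k\ge1$, are therefore finite but of unbounded order, and the fillings $W_{\phi^k}$ have infinitely many homotopy types.
\end{proof}

The theorem also holds when the plumbing points have signs $(+,+,-)$. Let $V'$ be the double cover of $V$ that is trivial over $U_1$ and $U_2$ and exchanges sheets at the negative point, and let $L_i^0,L_i^1$ be the lifts of $L_i$. The map $\phi$ lifts to an exact map $\phi'$, obtained by twisting along both lifts of each sphere. On the classes $[L_i^0]-[L_i^1]$, $i=1,2$, it acts by \eqref{eq:matrix} again, since $2-(-1)=3$. So the groups $H_n(W_{\phi'^k})$ have unbounded torsion. Up to homotopy $W_{\phi'^k}$ is a double cover of $W_{\phi^k}$, and a compact manifold has only finitely many double covers. Hence the $W_{\phi^k}$ again have infinitely many homotopy types.

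\begin{thebibliography}{99}

\bibitem{Bay}
R.~\.{I}nan\c{c} Baykur.
\newblock Planar contact 3-manifolds with infinitely many Stein fillings.
\newblock arXiv:2607.21303, 2026.

\bibitem{BV}
R.~\.{I}nan\c{c} Baykur and Jeremy Van Horn-Morris.
\newblock Families of contact 3-manifolds with arbitrarily large Stein fillings. With an appendix by Samuel Lisi and Chris Wendl.
\newblock {\em J. Differ. Geom.}, 101(3):423--465, 2015.

\bibitem{CE}
Kai Cieliebak and Yakov Eliashberg.
\newblock {\em From Stein to Weinstein and back}.
\newblock Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{Eli}
Yakov Eliashberg.
\newblock Filling by holomorphic discs and its applications.
\newblock In {\em Geometry of low-dimensional manifolds, 2}, London Math. Soc. Lecture Note Ser. 151, 1990.

\bibitem{Gro}
Mikhail Gromov.
\newblock Pseudo holomorphic curves in symplectic manifolds.
\newblock {\em Invent. Math.}, 82:307--347, 1985.

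\bibitem{Hat}
Allen Hatcher.
\newblock {\em Algebraic topology}.
\newblock Cambridge University Press, 2002.

\bibitem{Kar}
Yusuf Bar{\i}\c{s} Kartal.
\newblock Distinguishing open symplectic mapping tori via their wrapped Fukaya categories.
\newblock arXiv:1907.01156, 2019.

\bibitem{LZ}
Sergei Lanzat and Frol Zapolsky.
\newblock On the contact mapping class group of the contactization of the $A_m$-Milnor fiber.
\newblock arXiv:1511.00879, 2015.

\bibitem{Laz}
Oleg Lazarev.
\newblock Maximal contact and symplectic structures.
\newblock {\em J. Topol.}, 13(3):1058--1083, 2020.

\bibitem{LVW}
Samuel Lisi, Jeremy Van Horn-Morris, and Chris Wendl.
\newblock On symplectic fillings of spinal open book decompositions I: Geometric constructions.
\newblock arXiv:1810.12017, 2018.

\bibitem{Oba}
Takahiro Oba.
\newblock Higher-dimensional contact manifolds with infinitely many Stein fillings.
\newblock {\em Trans. Am. Math. Soc.}, 370(7):5033--5050, 2018.

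\bibitem{Ozb}
Burak Ozbagci.
\newblock Legendrian surgery on the unit cotangent bundle of the Klein bottle and infinitely many Stein fillings.
\newblock arXiv:2611.19217, 2026.

\bibitem{OS}
Burak Ozbagci and Andr\'as~I. Stipsicz.
\newblock Contact 3-manifolds with infinitely many Stein fillings.
\newblock {\em Proc. Am. Math. Soc.}, 132(5):1549--1558, 2004.

\bibitem{Sei}
Paul Seidel.
\newblock Lagrangian two-spheres can be symplectically knotted.
\newblock {\em J. Differ. Geom.}, 52(1):145--171, 1999.

\bibitem{Zho}
Zhengyi Zhou.
\newblock A note on contact manifolds with infinite fillings.
\newblock arXiv:2304.11804, 2023.

\end{thebibliography}

\end{document}
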